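# Deciding Metric Temporal Logic over Band-limited Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper interprets real-time temporal logic over the signals of Shannon's sampling theorem: atomic propositions compare band-limited analog signals with constant thresholds. It is shown that satisfiability and verification of Metric Interval Temporal Logic (MITL) over finite-energy signals of given bandwidths are decidable and EXPSPACE-complete. The procedure is exact, with no time horizon, robustness margin, or minimum dwell time. Consequently, every formula that is satisfiable at some bandwidth has a rational, computable Nyquist rate, and one can decide whether that rate is attained. The same holds for bounded signals of possibly infinite energy when each is compared with one threshold. With two thresholds per signal, that problem is undecidable.

## 1 Introduction

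A digital component sees its physical environment only through discrete observations. Reasoning about the two together therefore needs an assumption that the environment is not too fast. In signal processing the assumption is a *band limit*, and Shannon's theorem turns it into a sampling rate. In real-time logic it is usually a bound on how often Boolean propositions may change.

Furia and Rossi [FR10] built a theory of sampling for Metric Temporal Logic (MTL) on an assumption of the second kind, called non-Berkeleyness. They obtained a sound but incomplete discrete-time verification method for formulas without nested modalities. They also examined how their theory relates to Shannon's, and observed that his theorem does not apply, since a Boolean behavior that switches has infinite bandwidth.

A Boolean behavior, however, is typically the output of comparators applied to analog signals, and those signals can be band-limited. This leads to two questions.

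- Does a temporal property hold of all signals of a given bandwidth that meet a specification?
- What is the least bandwidth, and hence the least Shannon sampling rate, at which a specification can be met?

Results on bounded variability do not answer them. A band-limited signal has no minimum dwell time, and it can oscillate arbitrarily fast on any finite window. The band limit constrains the entire infinite sequence of threshold crossings.

This article makes three contributions.

1. It gives an exact discrete-time criterion for the existence of band-limited models (Theorem 9). The criterion uses a sampler that reports the number of zero crossings in each period.
2. It derives an optimal decision procedure (Theorem 16) and computes the Nyquist rate of a specification (Corollary 17).
3. It shows that, for bounded signals of possibly infinite energy, decidability ends at the second threshold (Theorem 18).

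The main difficulty lies at the critical bandwidth. There, average crossing frequencies do not determine the answer, and all models may be aperiodic.

Section 2 defines the signals and the logic. Section 3 proves the criterion, and Section 4 treats verification and its limits. Section 5 discusses related work, and Section 6 concludes.

Throughout, signals are defined on $\mathbb R$, while specifications observe them from time $0$ onward, as is customary for Signal Temporal Logic [MN04].

## 2 Temporal Logic over Signals

Vector inequalities are componentwise, $|E|$ is the length of a set $E\subseteq\mathbb R$, and $\|x\|=\sup_{t\in\mathbb R}|x(t)|$. Zeros are counted with multiplicity.

### 2.1 Signals

**Definition 1 (Band-limited signals).** For $r>0$, $\mathcal B_r$ is the set of entire functions of exponential type at most $\pi r$ that are real and bounded on $\mathbb R$. Its subset $\mathcal{PW}_r$ consists of the signals of *finite energy*, those square integrable on $\mathbb R$. For a vector $\mathbf r=(r_1,\dots,r_n)$, put $\mathcal B_{\mathbf r}=\prod_i\mathcal B_{r_i}$ and $\mathcal{PW}_{\mathbf r}=\prod_i\mathcal{PW}_{r_i}$.

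These signals have no frequency above $r/2$. Shannon's theorem reconstructs a member of $\mathcal{PW}_r$ from $r$ samples per time unit.

Every $x\in\mathcal B_r$ satisfies $|x(z)|\le\|x\|e^{\pi r|\operatorname{Im}z|}$ and Bernstein's inequality $\|x'\|\le\pi r\|x\|$. Members of $\mathcal{PW}_r$ tend to $0$ at $\pm\infty$. We also use two classical theorems; see [Boa54, Lev96] for all of these facts.

**Cartwright–Levinson theorem.** A nonzero $x\in\mathcal B_r$ has at most $rT+o(T)$ zeros in the half-disc $|z|\le T$, $\operatorname{Re}z\ge0$.

**Carleman's formula.** Let $g\not\equiv0$ be entire, with zeros $\rho_ke^{i\theta_k}$ in the right half-plane. As $Q\to\infty$,
$$
\begin{aligned}
\sum_{1<\rho_k\le Q}\Big(\frac1{\rho_k}-\frac{\rho_k}{Q^2}\Big)\cos\theta_k
={}&\frac1{\pi Q}\int_{-\pi/2}^{\pi/2}\log|g(Qe^{i\theta})|\cos\theta\,d\theta\\
&+\frac1{2\pi}\int_1^Q\Big(\frac1{y^2}-\frac1{Q^2}\Big)\log|g(iy)g(-iy)|\,dy+O(1).
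\end{aligned}
$$

### 2.2 Behaviors

Each signal $x_i$ comes with a finite set of rational *thresholds*. We assume that $0$ is among them, since adding an unused threshold is harmless. The thresholds divide $\mathbb R$ into *cells*: the singletons of the thresholds and the complementary open intervals.

A *behavior* $b=(b_1,\dots,b_n)$ assigns a cell $b_i(t)$ to each $i$ and each $t\ge0$, with finitely many discontinuities in every bounded interval. A tuple of functions $x$ *induces* $b$ if $x_i(t)\in b_i(t)$ for all $i$ and all $t\ge0$.

**Definition 2 (Admissibility).** A behavior is *admissible* if each $b_i$ is constantly $\{0\}$ or has both of the following properties.

- It is induced by a continuous function that meets the thresholds finitely often in every bounded interval.
- From some time on, it takes only the value $\{0\}$ and the two adjacent cells.

Tuples in $\mathcal{PW}_{\mathbf r}$ induce admissible behaviors, because their components are analytic and tend to $0$. So do tuples in $\mathcal B_{\mathbf r}$ when $0$ is the only threshold.

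Let $b$ be admissible. If $b_i$ is not constantly $\{0\}$, its *zeros* are the instants at which it equals $\{0\}$. A zero $t>0$ has multiplicity $1$ if the cells just before and just after $t$ differ, and multiplicity $2$ otherwise. A zero at time $0$ has multiplicity $1$. By convention, the constant behavior $\{0\}$ has no zeros.

We write $N_i(t)$ for the number of zeros of $b_i$ in $(0,t]$. An analytic function inducing $b_i$ vanishes at each of them to at least the stated multiplicity.

### 2.3 Specifications: Syntax and Semantics

Formulas are those of MITL [AFH96] with past operators and threshold atoms:
$$
\phi::=x_i<c\mid x_i=c\mid x_i>c\mid\neg\phi\mid\phi_1\wedge\phi_2\mid\phi_1\,\mathsf U_I\,\phi_2\mid\phi_1\,\mathsf S_I\,\phi_2 .
$$
Here $c$ is a threshold of $x_i$, and $I\subseteq\mathbb R_{\ge0}$ is a non-punctual interval with rational or infinite endpoints. Numbers are written in binary.

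The formula $\phi_1\mathsf U_I\phi_2$ holds at $t$ if there is $t'>t$ with $t'-t\in I$ such that $\phi_2$ holds at $t'$ and $\phi_1$ holds throughout $(t,t')$. The operator $\mathsf S_I$ is its mirror image within $\mathbb R_{\ge0}$. The operators $\Diamond_I$ and $\Box_I$ are derived as usual, and $\Box$ means "now and at all later times".

A *specification* is either a formula, evaluated at time $0$, or a timed Büchi automaton reading behaviors [AD94, AFH96]. Its *models* are the behaviors it accepts. A tuple of signals is a model if it induces one.

## 3 Sampling Band-limited Models

Fix a specification and a vector $\mathbf r$ of positive rationals.

### 3.1 Definitions

#### 3.1.1 Count Sampling

**Definition 3 (Count sampling).** The *count sampling* of an admissible behavior $b$ is the sequence
$$\sigma[b](k)=\big(N_i(k)-N_i(k-1)\big)_{1\le i\le n},\qquad k\ge1 .$$

A *sample graph* is a finite directed multigraph with initial and accepting vertices, and with edge labels $c(e)\in\mathbb N^n$. An infinite path $e_1e_2\cdots$ is *accepting* if it starts at an initial vertex and visits accepting vertices infinitely often.

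**Lemma 4 (Sample graphs).** Every specification has a computable sample graph with the following properties.

1. Each accepting path is labeled by $\sigma[b]$ for some admissible model $b$.
2. For each admissible model $b$, some accepting path satisfies $c(e_k)\le\sigma[b](k)$ for all $k$.

Vertices and labels have at most $\ell$ bits, and edges, initial vertices and accepting vertices can be recognized in space $\ell$. The bound $\ell$ is exponential in the size of a formula and polynomial in the size of an automaton.

*Proof.* Let $0=t_0<t_1<\cdots$ list the natural numbers together with the discontinuities of $b$. The *word* of $b$ has one letter for each $t_k$. The letter records the cells just before (if $k>0$), at, and just after $t_k$, and whether $t_k$ is an integer.

Translate the formula into a timed automaton [AFH96, FMNP19], add a clock that marks the integers, and apply the region construction [AD94]. This gives a Büchi automaton for the words of the models, within the stated space bounds. Admissibility is a combination of local conditions on letters and an "eventually always" condition. We can therefore restrict the automaton to admissible models. Let it have $q$ states.

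The vertices of the sample graph are pairs of a state and a flag. They are accepting when the flag is set, and initial when the state can be reached by reading the letter for time $0$. Edges represent runs of length at most $2q+1$ that read some non-integer letters and then one integer letter. The target flag records whether this run visits an accepting state. The label sums the multiplicities of the zeros read, which the letters determine.

Concatenating these runs proves (1). For (2), cut an accepting run after each integer letter. Shorten each long piece by deleting loops that preserve both the state and the flag. This cannot increase any count. ∎

#### 3.1.2 Obstructions

Give each edge the *weight* $w(e)=c(e)-\mathbf r$. Extend $c$ and $w$ additively to paths and to linear combinations of cycles, where "cycle" means simple cycle. A *component* is a strongly connected component that is reachable from an initial vertex and contains an edge and an accepting vertex.

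A rational vector $\lambda\ge0$ is *valid* for a component $H$ if $\lambda\cdot w(C)\ge0$ for every cycle $C$ of $H$. Cycles with $\lambda\cdot w(C)=0$ are *tight*. The *classes* of $\lambda$ are the strongly connected components of the union of the tight cycles.

**Definition 5 (Obstruction).** An *obstruction* for $H$ consists of a valid $\lambda$, a rational vector $\mu\ge0$, and a rational vector $\mu_S\ge0$ for each class $S$, such that:

- each $\mu_S$ vanishes outside the support of $\lambda$;
- $(\mu+\mu_S)\cdot w(C)>0$ for every class $S$ and every cycle $C$ in $S$.

**Lemma 6.** Let $\lambda$ be valid for $H$. Every cycle in a class is tight. Moreover, there is $\epsilon>0$ such that every finite path $P$ in $H$ with $K$ steps outside the classes satisfies $\lambda\cdot w(P)\ge\epsilon K-O(1)$.

*Proof.* Shortest-path distances give a function $h$ on vertices such that each edge $e:u\to v$ has nonnegative *slack* $\lambda\cdot w(e)+h(u)-h(v)$. A cycle is tight exactly when all its edges have slack zero. This proves the first claim.

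A path of zero-slack edges cannot repeat an edge outside the classes, since that edge would then lie on a tight cycle. Hence $P$ has $\Omega(K)-O(1)$ steps of positive slack. Its total slack differs from $\lambda\cdot w(P)$ by $O(1)$. ∎

### 3.2 Illustrative Examples

**Example 7.** The formula $\Box(\Diamond_{(0,1)}\,x>0\wedge\Diamond_{(0,1)}\,x<0)$ requires consecutive sign changes to be less than $1$ apart. By the Cartwright–Levinson theorem, it has no model in $\mathcal B_r$ for $r<1$, and no periodic model in $\mathcal B_1$. Nevertheless, Lemma 15 gives a model in $\mathcal{PW}_1$, with sign changes at $k+2^{-k-1}$ for $k\in\mathbb N$.

**Example 8 (Averages do not suffice).** Consider a graph with two accepting vertices, a loop at each, and a connecting edge in each direction. Let all rates equal $2$.

(a) Label the loops $(3,1)$ and $(1,3)$, and the connecting edges $(3,3)$. A path that switches ever more rarely can have average count $(2,2)$. Yet there is an obstruction: take $\lambda=(1,1)$ and $\mu=0$, with vectors $(1,0)$ and $(0,1)$ for the two loops. Intuitively, the signals can afford only $o(\sqrt T)$ switches by time $T$. The stretches between switches are then too long for either signal to keep oscillating above its rate.

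(b) Label the loops $(3,0,2)$ and $(0,3,2)$, and the connecting edges $(2,2,3)$. As in (a), no nonempty closed walk has weight $\le0$. However, every valid $\lambda$ has $\lambda_1=\lambda_2=0$. An obstruction would therefore need both $\mu_1>2\mu_2$ and $\mu_2>2\mu_1$, so none exists.

### 3.3 Obstructions Characterize Satisfiability

**Theorem 9 (Existence of band-limited models).** The following are equivalent.

1. The specification has a model in $\mathcal{PW}_{\mathbf r}$.
2. It has a model in $\mathcal B_{\mathbf r}$ whose behavior is admissible.
3. Some component of its sample graph has no obstruction.

The implication (1)⇒(2) is immediate. The next two subsections prove (2)⇒(3) and (3)⇒(1).

#### 3.3.1 Obstructions Exclude Models

For a nonzero $F\in\mathcal B_r$, let $Z(E)$ be the number of its zeros in $E\subseteq\mathbb R$. Its *excess* on $E$ is $D(E)=Z(E)-r|E|$. We abbreviate $D((0,t])$ to $D(t)$.

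**Lemma 10 (Accumulated excess).** Let $F\in\mathcal B_r$ be nonzero, with $\|F\|\le1$. Suppose $D(t)\ge K(t)-O(1)$ for a nondecreasing $K\ge0$. Then $K(T)=o(\sqrt T)$ and
$$\int_{-T}^{T}-\log|F(t)|\,dt=O(T^{3/2}).\tag{1}$$

*Proof.* Put
$$v(z)=\pi r|\operatorname{Im}z|-\log|F(z)|\ge0,\qquad V(T)=\int_{-\pi/2}^{\pi/2}v(Te^{2i\theta})\cos\theta\,d\theta,$$
and let $\psi(t)=t^{-1/2}-t^{1/2}/T$.

Apply Carleman's formula to $g(\zeta)=F(\zeta^2)$ with $Q=\sqrt T$. All terms on its left are nonnegative, so we may keep only the positive real zeros. Its last integral is nonpositive, because $|g(\pm iy)|=|F(-y^2)|\le1$. Since $\int_{-\pi/2}^{\pi/2}|\sin2\theta|\cos\theta\,d\theta=4/3$, we get
$$\int_{(1,T]}\psi\,dZ\le\frac43r\sqrt T-\frac{V(T)}{\pi\sqrt T}+O(1).$$

Subtract $r\int_1^T\psi\,dt=\frac43r\sqrt T+O(1)$ and integrate by parts. We have $\psi(T)=0$, $-\psi'(t)\ge\frac12t^{-3/2}$, and $\int_1^T-\psi'\le1$. Therefore
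$$\frac12\int_1^TK(t)\,t^{-3/2}\,dt+\frac{V(T)}{\pi\sqrt T}\le O(1).$$
Both terms are nonnegative. The integral thus converges as $T\to\infty$, and
$$2K(T)/\sqrt T\le\int_T^\infty K(t)\,t^{-3/2}\,dt\to0 .$$

Also $V(T)=O(\sqrt T)$. Hence $v(z)=O(\sqrt T)$ at some point $z$ with $|z|=T$ and $\pi/4\le\arg z\le\pi/2$. In the upper half-plane, $-v$ is the log-modulus of the bounded analytic function $e^{i\pi rz}F(z)$. So $v(z)$ is at least the Poisson integral of $-\log|F|\ge0$. On $[-T,T]$, the Poisson kernel at $z$ is $\Omega(1/T)$. This proves (1). ∎

**Lemma 11 (Local excess).** Let $F\in\mathcal B_r$ be nonzero, with $\|F\|\le1$, and assume (1). If $E_T\subseteq(0,T]$ is a union of $o(\sqrt T)$ intervals, then $D(E_T)\le o(T)$.

*Proof.* Let $s$ be real and $0<\rho\le T$. The mean of $\pi r|\operatorname{Im}z|$ on the circle $|z-s|=\rho$ is $2r\rho$. Jensen's formula gives
$$\sum_\tau\log^+\frac{\rho}{|s-\tau|}\le2r\rho-\log|F(s)|,$$
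where $\tau$ ranges over the real zeros.

Integrate over $s$ in the $\rho$-neighborhood of $E_T$. Each zero in $E_T$ contributes $2\rho$. If $E_T$ consists of $k$ intervals, the neighborhood has length at most $|E_T|+2\rho k$. Thus
$$D(E_T)\le2r\rho k+\frac1{2\rho}\int_{-2T}^{2T}-\log|F(s)|\,ds .$$
Taking $\rho=A\sqrt T$ with $A$ fixed gives $\limsup D(E_T)/T\le O(1/A)$. Now let $A\to\infty$. ∎

*Proof of Theorem 9, (2)⇒(3).* Let $x$ be a model as in (2). Take the accepting path $e_1e_2\cdots$ given by Lemma 4(2). It eventually stays in a component $H$. Suppose that $H$ has an obstruction, scaled so that $\lambda$ is integral.

Put $f_i=x_i/\|x_i\|$, or $f_i=1$ if $x_i\equiv0$. Let $D=(D_1,\dots,D_n)$ be the vector of their excesses at the rates $r_i$. For integers $0\le k<l$,
$$w(e_{k+1}\cdots e_l)\le D((k,l]).\tag{2}$$

Let $K(t)$ count the indices $k\le t$ for which $e_k$ lies in no class. Lemma 6 and (2) give $\lambda\cdot D(t)\ge\epsilon K(t)-O(1)$.

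If $\lambda\ne0$, apply Lemma 10 to $F=\prod_if_i^{\lambda_i}\in\mathcal B_{\lambda\cdot\mathbf r}$, whose excess is $\lambda\cdot D$. We obtain $K(T)=o(\sqrt T)$. Since every $-\log|f_i|$ is nonnegative on $\mathbb R$, we also obtain (1) for each $f_i$ with $\lambda_i>0$. If $\lambda=0$, then $H$ is a single class and $K$ is bounded, so the same conclusions hold.

Let $T$ be an integer. Delete from $e_1\cdots e_T$ the steps outside the classes. At most $K(T)+1$ paths remain. Each occupies a time interval $J$ and lies in one class $S(J)$. Decompose these paths into cycles and remainders of bounded length. By the obstruction and (2), there is a fixed $\epsilon'>0$ such that
$$(\mu+\mu_{S(J)})\cdot D(J)\ge\epsilon'|J|-O(1).$$
Summing over $J$ gives
$$\epsilon'T-o(T)\le\sum_J\mu\cdot D(J)+\sum_J\mu_{S(J)}\cdot D(J).\tag{3}$$

Each deleted step has excess at least $-\mathbf r$. So the first sum is at most $\mu\cdot D(T)+O(K(T))$, which is at most $o(T)$ by the Cartwright–Levinson theorem.

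For $\lambda_i>0$, let $E_i$ be the union of those $J$ with $D_i(J)>0$. The second sum is at most a constant times $\sum_{i:\lambda_i>0}D_i(E_i)$, which is $o(T)$ by Lemma 11. This contradicts (3). ∎

#### 3.3.2 Unobstructed Components Yield Models

We first find a path on which the excess is under control, and then construct signals for it.

**Definition 12 (Tameness).** A counting function $N$ is *$r$-tame* if there are exponents $0<\gamma<\alpha<1$ and a real $a$, with $\alpha<1/2$ or $a<0$, such that
$$N(t)-N(s)\le r(t-s)+a(t^\alpha-s^\alpha)+O(1+t^\gamma)$$
uniformly for $0\le s\le t$.

**Lemma 13 (Scheduling).** If a component $H$ has no obstruction, there is an admissible model in which every $N_i$ is $r_i$-tame.

*Proof.* **Step 1: two combinations of cycles.** Let $W$ be the matrix whose columns are the weights of the cycles of $H$. Tucker's strict complementarity theorem [Tuc56] gives rational vectors $\lambda,X\ge0$ with
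$$W^{\mathsf T}\lambda\ge0,\qquad WX\le0,\qquad W^{\mathsf T}\lambda+X>0,\qquad\lambda-WX>0 .$$
So $\lambda$ is valid. Let $I$ be its support. The first two inequalities force $\lambda^{\mathsf T}WX=0$, so $X$ gives positive coefficients to exactly the tight cycles. Moreover,
$$w(X)\le0,\qquad w_i(X)<0\quad(i\notin I).\tag{4}$$

Next form a matrix $A$ with one column for each tight cycle $C$. It has a row for each $i$, with entries $w_i(C)$. It also has a row for each class $S$ and each $i\in I$, with entry $w_i(C)$ if $C$ lies in $S$ and $0$ otherwise.

Ville's theorem of the alternative [Tuc56] states that either $A^{\mathsf T}y>0$ for some $y\ge0$, or $AY\le0$ for some nonzero $Y\ge0$. The first alternative would be an obstruction. Hence there is a nonzero nonnegative combination $Y$ of tight cycles with
$$w(Y)\le0,\qquad w_i(Y_S)\le0\quad(i\in I,\ S\text{ a class}).\tag{5}$$
Here the subscript $S$ denotes the part lying in $S$. Scale $X$ and $Y$ to have integer coefficients.

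**Step 2: rounds.** Let $m\ge1$. The multigraph $X_S+mY_S$ is connected, because $X_S$ covers $S$, and its in-degrees equal its out-degrees. It therefore has an Euler tour, of length $O(m)$.

Fix a closed walk $P$ through all vertices of $H$. The *round* $R_m$ is obtained from $P$ by inserting, for each class $S$, $m$ consecutive copies of this tour. It has length $\Theta(m^2)$ and weight $w(P)+m\,w(X)+m^2w(Y)$. Conditions (4) and (5) give the following bounds.

- If $i\in I$, then $w_i(R_m)\le O(1)$. Each tour has $i$th weight at most $O(1)$. A subpath of $R_m$ consists of $O(m)$ whole tours and $O(m)$ further edges, so its $i$th weight is at most $O(m)$.
- If $i\notin I$, then $w_i(R_m)\le-\epsilon m+O(1)$ for a fixed $\epsilon>0$. Every subpath has $i$th weight $O(m^2)$.

**Step 3: the schedule.** Follow a path from an initial vertex to the start of $P$. Then play rounds, taking $m=\lceil j^{3/4}\rceil$ in round $j$. This path is accepting, so by Lemma 4(1) it is labeled by the count sampling of an admissible model.

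Round $j$ has length $\Theta(j^{3/2})$ and ends at time $T_j=\Theta(j^{5/2})$. Hence
$$T_j^{2/5}-T_{j-1}^{2/5}=\Theta(1),\qquad T_j^{7/10}-T_{j-1}^{7/10}=\Theta(j^{3/4}).$$
Put $G(t)=N_i(t)-r_it-at^\alpha$, choosing the parameters as follows.

- For $i\in I$, take $\alpha=2/5$, $\gamma=3/10$, and $a>0$ large.
- For $i\notin I$, take $\alpha=7/10$, $\gamma=3/5$, and $a<0$ close to $0$.

In both cases $G(T_j)\le G(T_{j-1})$ for all large $j$. Within round $j$, the function $G$ increases by at most $O(j^{3/4})$ in the first case and $O(j^{3/2})$ in the second. Non-integer times cost only $O(1)$, since labels are bounded. In both cases the increase is $O(T_j^\gamma)$.

An interval $[s,t]$ consists of whole rounds, at most two partial rounds, and possibly part of the initial path. Thus $G(t)-G(s)\le O(1+t^\gamma)$, which is tameness. ∎

**Lemma 14 (Prescribing zeros).** Let $\Lambda$ be a multiset in $(0,\infty)$ whose counting function $N$ is finite and $r$-tame, with exponent $\alpha$. There is $f\in\mathcal B_r$ such that:

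- its zeros in $[0,\infty)$ are exactly $\Lambda$;
- $f(t)=O(e^{-\epsilon|t|^\alpha})$ on $\mathbb R$, for some $\epsilon>0$;
- it has distinct negative zeros $-d_1,-d_2,\dots$ with $\sum_k1/d_k=\infty$.

*Proof.* Choose $a'$ with
$$a\cos\pi\alpha+a'<0,\qquad a+a'\cos\pi\alpha<0 .\tag{6}$$
If $\alpha<1/2$, any sufficiently negative $a'$ works. If $a<0$, take $a'=a$.

Put $M_+(t)=rt+at^\alpha$ and $M_-(t)=rt+a't^\alpha$, and define
$$n_+(t)=N(t)+2\Big\lfloor\tfrac12\sup_{0\le s\le t}\big(M_+(s)-N(s)\big)\Big\rfloor,\qquad n_-(t)=\Big\lfloor\sup_{0\le s\le t}M_-(s)\Big\rfloor .$$
Both suprema are continuous and nondecreasing in $t$, and vanish at $0$. So $n_\pm$ are counting functions, and $n_+$ counts $\Lambda$ together with some added double points. The differences $\Delta_\pm=n_\pm-M_\pm$ are $O(t^\gamma)$ on all of $(0,\infty)$. For $\Delta_+$ at large $t$, this is precisely what tameness provides.

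Let $\tau$ range over the points counted by $n_+$ and the negatives of those counted by $n_-$. Define
$$F(z)=\lim_{R\to\infty}\prod_{|\tau|\le R}(1-z/\tau).$$
We have $\sum\tau^{-2}<\infty$, and $\sum_{|\tau|\le R}1/\tau$ converges because $n_+-n_-=O(t^\alpha)$. The limit therefore exists locally uniformly and has exactly the zeros $\tau$.

Write $z=\rho e^{i\theta}$ with $\operatorname{Im}z\ge1$ and $0<\theta<\pi$. We use the integrals
$$\int_0^\infty\log\Big|1-\frac{z^2}{t^2}\Big|\,dt=\pi\operatorname{Im}z,\qquad\int_0^\infty\log\Big|1\pm\frac zt\Big|\,d(t^\alpha)=\frac{\pi\operatorname{Re}(\pm z)^\alpha}{\sin\pi\alpha},$$
with principal powers. After integration by parts, the contribution of $\Delta_\pm$ to $\log|F(z)|$ is bounded by a constant times
$$\int_0^\infty\frac{\rho\,t^{\gamma-1}}{|t\mp z|}\,dt=O(\rho^\gamma\log2\rho).$$
To see the last estimate, split the integral at $\rho/2$ and $2\rho$. Consequently
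$$\log|F(z)|=\pi r\operatorname{Im}z+\frac{\pi\rho^\alpha}{\sin\pi\alpha}\big(a\cos\alpha(\pi-\theta)+a'\cos\alpha\theta\big)+O(\rho^\gamma\log2\rho).\tag{7}$$
At the two ends of the line $\operatorname{Im}z=1$, the angle $\theta$ tends to $0$ and to $\pi$. So (6) gives $|F(t+i)|=O(e^{-\epsilon|t|^\alpha})$.

It remains to move the added zeros off the real axis. Obtain $f$ from $F$ by replacing each added factor $(1-z/\tau)^2$ with $((z-\tau)^2+1)/\tau^2$. The product still converges. Comparing factors gives
$$|f(t+iy)|\le|F(t+i(|y|+1))|.$$
By (7), $f$ has type at most $\pi r$ and the required decay. Its negative zeros are simple and have density $r>0$, so the sum of the $1/d_k$ diverges. ∎

**Lemma 15 (Prescribing a behavior).** If $b$ is admissible and $N_i$ is $r$-tame, then some $x\in\mathcal{PW}_r$ induces $b_i$.

*Proof.* If $b_i$ is constantly $\{0\}$, take $x=0$. Otherwise apply Lemma 14 to the positive zeros of $b_i$, and multiply the result by $z$ if $0$ is also a zero. After a possible change of sign, we have $f\in\mathcal{PW}_r$ with the correct sign at every $t\ge0$. Only the nonzero thresholds remain to be handled.

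Choose $T$, not a zero, so large that on $[T-1,\infty)$ the behavior uses only the three central cells, and $2|f|$ is below the absolute value of every nonzero threshold. Choose a smooth function $h$ that induces $b_i$ and equals $f$ on $[T,\infty)$. Near each of the finitely many *contacts* $\tau<T$, where $b_i(\tau)$ is a threshold $\{c\}$, let

- $h(t)=c\pm(t-\tau)$ if $\tau=0$ or the threshold is crossed;
- $h(t)=c\pm(t-\tau)^2$ otherwise.

These local choices can be glued by a partition of unity, since cells are convex. The zeros of $h$ and $f$ have equal multiplicities. Hence $q=h/f$ is smooth and positive on $[0,\infty)$, and equals $1$ on $[T,\infty)$.

Let $\mathcal V$ be the real span of the products $\prod_{k\in A}(1+z/d_k)^{-1}$ over finite sets $A$, including the empty set. For every $R\in\mathcal V$ we have $fR\in\mathcal{PW}_r$. We claim that $q$ lies in the closure of $\mathcal V$ for the norm
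$$\sup_{[0,\infty)}|R|+\max_{[0,T]}\big(|R'|+|R''|\big).$$
Indeed, $q$ is a smooth function of $e^{-t}\in[0,1]$. By Weierstrass's theorem it is a limit of polynomials in $e^{-t}$. To approximate $e^{-jt}$ for $j\ge1$, choose sets $A$ with $\min_{k\in A}d_k\to\infty$ and $\sum_{k\in A}1/d_k\to j$. The corresponding products tend to $e^{-jz}$ locally uniformly in $\mathbb C$. They also converge uniformly on $[0,\infty)$, where they are positive and decreasing. This proves the claim.

Let $L$ be the linear map listing values and first derivatives at the contacts. The space $L(\mathcal V)$ is finite-dimensional, hence closed, so it contains $Lq$. Using a fixed linear right inverse of $L$ on this space, we can correct the approximants so that $LR=Lq$ exactly and still $R\to q$.

Take $x=fR$ for a sufficiently close approximant. At each contact, $x$ has the same value and derivative as $h$. On a fixed neighborhood of the contact, the sign of $h'$ (in the linear case) or of $h''$ (in the quadratic case) is preserved. So $x$ induces $b_i$ there. On the rest of $[0,T]$, the function $h$ stays away from the thresholds, so uniform closeness suffices. On $[T,\infty)$ we have $0<R<2$, which suffices by the choice of $T$. ∎

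Lemmas 13 and 15 prove (3)⇒(1), completing the proof of Theorem 9.

## 4 Verification via Count Sampling

A system formula $\phi_{\mathsf{sys}}$ guarantees a property $\phi_{\mathsf{prop}}$ over $\mathcal{PW}_{\mathbf r}$ exactly when $\phi_{\mathsf{sys}}\wedge\neg\phi_{\mathsf{prop}}$ has no model there. It is therefore enough to treat satisfiability.

### 4.1 Verification Algorithm

The algorithm explores the sample graph and answers "unsatisfiable" exactly when every component has an obstruction.

**Theorem 16 (Decidability).** Given a specification and a positive rational vector $\mathbf r$, it is decidable whether the specification has a model in $\mathcal{PW}_{\mathbf r}$. The problem is EXPSPACE-complete for formulas and in PSPACE for timed automata. The same holds over $\mathcal B_{\mathbf r}$ when each signal is compared with a single threshold.

*Proof.* For the last statement, subtract from each signal its threshold. Then $0$ is the only threshold, and Theorem 9 shows that the problems over $\mathcal B_{\mathbf r}$ and $\mathcal{PW}_{\mathbf r}$ coincide.

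*Upper bound.* Take $\ell$ from Lemma 4, enlarged to exceed the input size. Call an object *small* if its bit size is polynomial in $\ell$. Cycle weights are small.

We use a standard fact [Sch86, §10.2]. A nonempty polyhedron in dimension at most $2n$, defined by any number of small inequalities, contains a small point. Its coordinate projections are also defined by small inequalities.

Suppose that a component has an obstruction. By homogeneity, we may replace the strict inequalities below by "$\ge1$".

- The obstruction depends on $\lambda$ only through its support and its tight cycles. So $\lambda$ can be chosen small.
- For each class $S$, the suitable pairs $(\mu,\mu_S)$ form a polyhedron defined by small inequalities. The vector $\mu$ need only lie in all their projections, so it can be chosen small.
- With $\mu$ fixed, each $\mu_S$ can be chosen small.

Unsatisfiability can now be stated as follows. For every component there are small $\lambda,\mu$, with $\lambda$ valid, such that every class has a small $\mu_S$ satisfying Definition 5.

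A component or class is named by one of its vertices. In all conditions we may replace cycles by nonempty closed walks no longer than the number of vertices. Such walks can be guessed edge by edge while their weight is accumulated. These reachability tests are nested to constant depth. By Savitch's theorem, the statement can be evaluated in space polynomial in $\ell$.

*Lower bound.* Satisfiability of MTL over $\mathbb N$ is EXPSPACE-hard [AH93]. Let $\mathit{tick}$ stand for $x_0=0$. The formula
$$\mathit{tick}\wedge\Box\big(\mathit{tick}\Rightarrow\Box_{(0,1)}\neg\mathit{tick}\wedge\Diamond_{(0,1]}\mathit{tick}\big)$$
makes $\mathit{tick}$ hold exactly on $\mathbb N$. Write the discrete formula with strict untils $\phi\,\mathsf U_{[l,u]}\psi$, where $l\ge1$. Recursively replace each by
$$(\mathit{tick}\Rightarrow\phi)\,\mathsf U_{(l-1,u+1)}(\mathit{tick}\wedge\psi),$$
and replace each proposition $p$ by $x_p>0$.

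A model of the conjunction of the two formulas restricts to a discrete model. Conversely, a discrete model extends to an admissible behavior in which $x_0$ changes sign at the integers and each $x_p$ has only simple zeros, all at half-integers. All counting functions are then $1$-tame. Lemma 15 supplies signals in $\mathcal{PW}_1$. ∎

### 4.2 The Nyquist Rate of a Specification

**Corollary 17 (Nyquist rate).** Give all signals the same rate $r>0$. If a specification has no admissible model, it has no finite-energy model at any rate. Otherwise, one can compute a rational $\nu\ge0$ such that it has finite-energy models for all $r>\nu$ and none for $r<\nu$. If $\nu>0$, the case $r=\nu$ is decidable.

*Proof.* Let $\nu$ be the minimum of $\max_ic_i(X)$, where $X$ ranges over nonnegative combinations of the cycles of a single component, with total length $1$. This is the least optimum of finitely many rational linear programs. By monotonicity in $r$, it suffices to consider rational $r$.

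If $r>\nu$, some component has a combination $X$ with $w(X)<0$. Only $\lambda=0$ is valid for it, and $\mu\cdot w(X)\le0$ for all $\mu\ge0$. So it has no obstruction.

If $r<\nu$, no component has a nonzero $X\ge0$ with $w(X)\le0$. Ville's theorem gives each component an obstruction with $\lambda=0$.

Theorems 9 and 16 now apply. ∎

Both graphs of Example 8 have $\nu=2$. The rate is attained in (b) but not in (a).

### 4.3 Undecidability with Two Thresholds

A signal of infinite energy can cross two thresholds forever. The delay between the two crossings can then serve as a unit for counting.

**Theorem 18 (Undecidability).** It is undecidable whether a formula using only the thresholds $0$ and $1$ has a model with all signals in $\mathcal B_1$.

The key fact is that, at the critical rate, this unit can vary only slowly.

**Lemma 19 (Rigidity).** There is an absolute integer $C_0\ge1$ with the following property. Let $x\in\mathcal B_1$ have as its complex zeros exactly the points $2k-1$ and $2k+\xi_k$ for $k\in\mathbb Z$, all simple. Suppose that $x(2k+\eta_k)=1$ and $-\delta\le\xi_k<\eta_k\le\delta\le1/4$ for all $k$. Then the delays $u_k=\eta_k-\xi_k$ satisfy
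$$|\log(u_k/u_l)|\le C_0\,\delta\log(2+|k-l|).$$

*Proof.* Compare the Hadamard products of $x$ and $\sin\pi z$. For some real $c$, and for real $z,z'$ away from their zeros,
$$\frac{x(z)/\sin\pi z}{x(z')/\sin\pi z'}=e^{c(z-z')}\prod_{j\in\mathbb Z}\frac{1-\xi_j/(z-2j)}{1-\xi_j/(z'-2j)} .$$
Take $z=2k+s$ and $z'=2l+s'$ with $|s|,|s'|\le\delta$. Put $g_k(s)=x(2k+s)/(s-\xi_k)$, extended by continuity.

The numerator factor with $j=k$ is $(s-\xi_k)/s$. For $j\ne k$, the logarithm of the numerator factor is
$$-\frac{\xi_j}{2(k-j)}+O\Big(\frac{\delta}{(k-j)^2}\Big).$$
The denominator is analogous. Also $\log(\sin\pi s/\pi s)=O(\delta)$. Finally, reading $1/0$ as $0$,
$$\sum_j\Big|\frac1{k-j}-\frac1{l-j}\Big|=O\big(\log(2+|k-l|)\big).$$
It follows, for all such $s,s'$ by continuity, that
$$\log\frac{g_k(s)}{g_l(s')}=c(z-z')+O\big(\delta\log(2+|k-l|)\big).$$
Bernstein's inequality bounds $|g_k|$ uniformly in $k$. Letting $k\to\pm\infty$ therefore forces $c=0$. Since $g_k(\eta_k)=1/u_k$, the lemma follows. ∎

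*Proof of Theorem 18.* We reduce from halting of two-counter machines [Min67]. Storing a value $v$ as $2v+1$, we may assume the following form.

- Each transition adds $-1$, $0$, or $1$ to each counter. It may be guarded by a test "$\le2$" or "$\ge2$" on one counter.
- Both counters start at $0$. The first transition is unguarded and increments both, and the initial state is not halting.
- Along every run, the counters thereafter stay positive, and only odd values are tested.

**The formula.** Put $\kappa=1/(80C_0)$. For $k\ge1$, *slot* $k$ is the interval $[2k-1,2k+1)$.

A signal is a *wave* if, in each slot, it vanishes at $2k-1$ and at one point $2k+\xi_k$ with $|\xi_k|\le\kappa$, is negative between them, and is positive afterwards. A *carrier* is a wave that, in each slot, equals $1$ at exactly one point $2k+\eta_k$ with $|\eta_k|\le\kappa$. From slot $k$ to slot $k+1$, a carrier

- *steps up* if $\xi_{k+1}=\eta_k$;
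- *steps down* if $\eta_{k+1}=\xi_k$;
- *stays* if $\xi_{k+1}=\xi_k$.

The formula uses two *counter* carriers, two *timer* carriers $y$ and $\hat y$, and some auxiliary waves. It requires the slots to be partitioned into finite blocks. Each block is labeled by a control path of the machine from the initial state to the halting state, with one state per slot. With the slots of a block renumbered $0,\dots,L-1$, it requires:

1. All four carriers have $\xi_0=0$.
2. Within the block, the timers always step up. Each counter carrier moves as the transition prescribes.
3. A test "$\le2$" in slot $k$ requires $\xi_k\le\eta_1$ for the tested carrier. A test "$\ge2$" requires $\xi_k\ge\eta_1$.
4. Throughout the block, both counter carriers have $\xi_k\ge0$ and $\eta_k\le\eta_0^{y}$. Also $\eta_k^{y}\le\eta_0^{\hat y}$.

These conditions are expressible in MITL. A clock signal that changes sign exactly at the integers identifies the slots and the windows $[2k-\kappa,2k+\kappa]$. Labels are written in binary, using waves whose offsets $\xi_k$ are zero or positive. Comparing offsets within a slot is a qualitative statement about the order of crossings.

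At a crossing in one window, a crossing $e$ in the next window has the same offset exactly when $\Box_{(1,2)}\neg e\wedge\Diamond_{(1,2]}e$ holds. Finally, each offset $\eta_0$ or $\eta_1$ needed later in a block is copied to an auxiliary wave whose offset stays constant in that block.

**A halting run yields a model.** Suppose that the run has $L$ configurations. For $\xi\in[-\kappa,\kappa]^L$, define
$$p_\xi(t)=c_L\prod_{k=0}^{L-1}\sin\frac{\pi(t-2k+1)}{2L}\,\sin\frac{\pi(t-2k-\xi_k)}{2L},$$
with $c_L$ chosen so that $p_0(t)=\sin\pi t$. This is a $2L$-periodic wave in $\mathcal B_1$ with offsets $\xi$. These functions supply all auxiliary waves.

For a carrier, let $v_0=0,v_1,\dots,v_{L-1}$ be its intended values, with $v_k=k$ for a timer. We seek it in the form $p_\xi/(\pi\epsilon)$. Near $(\xi,\epsilon)=(0,0)$, the equation $p_\xi(2k+\eta_k)=\pi\epsilon$ defines a smooth function $\eta_k$ with linear part $\xi_k+\epsilon$. For small $\xi$, the function $p_\xi$ increases on each window, so this crossing is unique there.

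Conditions 1 and 2 are then $L$ equations, whose linear parts are
$$\xi_0=0,\qquad\xi_{k+1}-\xi_k=(v_{k+1}-v_k)\epsilon .$$
This linear system is invertible in $\xi$. For all small $\epsilon>0$, the implicit function theorem gives an exact solution with
$$\xi_k=v_k\epsilon+O(\epsilon^2),\qquad\eta_k=(v_k+1)\epsilon+O(\epsilon^2).$$
Condition 3 holds because $\eta_1=2\epsilon+O(\epsilon^2)$ and tested values are odd. We have $\xi_k\ge0$ because $v_k\ge1$ for $k\ge1$. For the rest of condition 4, choose $\epsilon$ first for $\hat y$, then much smaller for $y$, and then much smaller for the counters. Shifting time by $2$ makes the first block begin at slot $1$.

**A model yields a halting run.** Take any model, and write $u_k=\eta_k-\xi_k$. By Bernstein's inequality, each delay of $y$ is at least $1/(\pi\|y\|)$. The delays in a block sum to $\eta^y_{L-1}\le\kappa$. So block lengths are bounded.

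The prescribed zeros of each carrier have density $1$. By the Cartwright–Levinson theorem, only $o(T)$ further zeros, including excess multiplicities, lie in the right half-disc of radius $T$. Hence there are integers $k_m\ge m+1$ such that the disc $|z-2k_m|\le m$ contains no further zero of any of the four carriers.

Translate the model by $2k_m$ and pass to a subsequence. By Montel's theorem and a diagonal argument, the carriers converge locally uniformly, the offsets converge, and the labels and block boundaries stabilize. The limit has a slot for every $k\in\mathbb Z$. Its slots are partitioned into complete blocks, because block lengths are bounded. Conditions 1–4 are closed, so they persist.

Each limit carrier equals $1$ at $2k+\eta_k$ and $0$ at $2k+\xi_k$. It is therefore nonzero, and $\xi_k<\eta_k$. By Hurwitz's theorem, it has exactly the prescribed zeros, all simple. Thus Lemma 19 applies to the limit, in which we now work.

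Apply the lemma to a timer, with $\delta=\kappa$. In a block of length $L$ it gives $u_k\ge u_0(L+1)^{-1/4}$, and so
$$\eta_{L-1}=\sum_{k<L}u_k\ge\tfrac12L^{3/4}\eta_0 .$$
Using this for both timers, together with condition 4, gives $\eta_0^y\le4\kappa L^{-3/2}$.

Now let $\delta>0$ be the supremum of the offsets $\eta_k$ of the two counter carriers over all slots. Choose a block in which one of these offsets is at least $\delta/2$, and let $L$ be its length. Condition 4 gives $\delta\le8\kappa L^{-3/2}$. For either counter carrier in this block, Lemma 19 yields
$$|\log(u_k/u_0)|\le8C_0\kappa L^{-3/2}\log(L+1)\le\frac1{10L}.$$
Hence $|u_k-u_0|\le u_0/(5L)$.

Let $v_k$ be the sum of the first $k$ updates of this counter along the block's control path. A step up adds $u_k$ to $\xi_k$, and a step down subtracts $u_{k+1}$. Also $\eta_1=u_0+u_1$. Therefore
$$|\xi_k-v_ku_0|\le u_0/5,\qquad|\eta_1-2u_0|\le u_0/5 .$$
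Since $v_k$ is an integer, $\xi_k\le\eta_1$ implies $v_k\le2$, and $\xi_k\ge\eta_1$ implies $v_k\ge2$. All tests in the block are correct, so it is a halting run. ∎

### 4.4 Discussion

The decidability result applies to any notation that translates into timed automata. This includes future MTL with punctual intervals and arbitrary nesting, when behaviors have a fixed bound on variability [NP10]. Non-Berkeley behaviors for a fixed period have such a bound.

The finite-energy result places no prior bound on amplitude before time $0$, and Lemma 15 uses this freedom. When $0$ is the only threshold, imposing a positive amplitude or energy bound changes nothing, since signals can be rescaled.

## 5 Related Work

### 5.1 Sampling and Temporal Logic

The closest work is that of Furia and Rossi [FR10], whose comparison with the sampling theorem prompted the questions studied here. Their sampling invariance, like the digitization of Henzinger, Manna, and Pnueli [HMP92], relates dense and discrete time for behaviors with finitely many values. Decidability of MTL under bounded variability is studied in [FR08].

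Fainekos and Pappas [FP07] infer continuous-time satisfaction from samples, using robustness margins and bounds on the dynamics. Roop et al. [RCM+26] obtain an exact discrete abstraction by assuming invariance between ticks.

Frequency appears in the atoms of time-frequency logic [DMB+12], and in Basnet and Abbas's Fourier analysis of robustness monitors [BA20]. Those works concern monitoring. We know of no earlier decidability or undecidability theorem for temporal specifications over all signals of a given bandwidth.

### 5.2 Cycles and Counters

The value $\nu$ in Corollary 17 is an optimal mean cost, of the kind computed for timed automata in [BBL08].

The linear duality in Lemma 13 comes from the analysis of vector addition systems [KS88, BCK+18]. In particular, obstructions correspond to the first two layers of Zuleger's analysis of termination time [Zul20], and the rounds adapt the nested-cycle constructions of that literature. What Theorem 9 adds is that exactly these two layers decide band-limited satisfiability.

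Counting in multiples of an unknown time unit goes back to parametric timed automata [AHV93]. In Theorem 18 the formula has no parameter. The band limit keeps the unit nearly constant, and the timers make the remaining error harmless.

### 5.3 Zeros of Band-limited Functions

Beurling and Malliavin [BM67] determined the infimum of the bandwidths of nonzero functions vanishing on a given sequence. Khabibullin [Kha11] gives an exact criterion for zero subsets of Bernstein spaces, in terms of an infinite family of test functions. These results concern one given sequence, whereas a specification describes a set of coupled sequences.

Lemmas 10, 11, and 14 use classical methods for zero distribution and canonical products [Lev96]. Shaping signals by moving their zeros is surveyed in [Req80]. The freedom on finite windows in Lemma 15 is a form of superoscillation [FK06].

## 6 Conclusion

For MITL with threshold atoms, verification over the signals of Shannon's theorem reduces exactly to a property of a finite discrete-time graph. Its complexity is that of ordinary MITL, and the Nyquist rate of a specification is rational and computable. For bounded signals of possibly infinite energy, one threshold per signal is decidable and two are not.

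We have not treated specifications over bi-infinite time, atoms that compare two finite-energy signals, or prescribed energy bounds combined with nonzero thresholds. Each removes a freedom that the constructions of Section 3.3.2 use.
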